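# Lagrangian multiforms for arbitrary pairs of compatible Hamiltonian operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergallo and Vermeeren attached two Lagrangian multiforms to a bi-Hamiltonian hierarchy in which one operator has constant coefficients, and left the general case open. We remove this assumption. For any compatible pair of matrix differential operators, possibly degenerate, we construct an infinite sequence of Lagrangian 2-forms, one for each symplectic structure of the Lenard scheme. They have finite order, and their potentials depend on one auxiliary parameter. The critical points of the first form project exactly onto the smooth solutions of the hierarchy. The same holds for the others under a weak condition on the second operator. Eliminating the parameter gives Hamiltonian potential variables for every Hamiltonian operator, as formal differential series, and a pair of multiforms with the original number of fields. An example shows that the series cannot always be replaced by a substitution of finite order.

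## 1 Introduction

A Lagrangian description of a Hamiltonian PDE requires the inverse of its Hamiltonian operator, which is usually non-local. For the KdV equation, the substitution $u=\bar u_x$ removes the non-locality. This observation has been developed in several directions.

- Nutku and Pavlov [1] and Pavlov and Vitolo [2] obtained several Lagrangians for a bi-Hamiltonian equation by bringing one operator to constant form and introducing potentials.
- A Lagrangian multiform [3, 4] describes a whole hierarchy by one differential form. Multiforms can be built from the variational symmetries of a given Lagrangian [5, 6].
- Vergallo and Vermeeren [7] joined these ideas. For a compatible pair $\mathcal A,\mathcal B$ with $\mathcal A$ constant, they put $u=\mathcal A\bar u$ and obtained two multiforms whose Euler–Lagrange equations are the evolutionary equations [7, Theorems 11 and 12]. They posed the case of two non-constant operators as an open problem.
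- More recent work treats particular hierarchies. Yanagida [8] reaches the second KdV structure through the Miura map to a constant operator. Nijhoff, Zhang and Zhang [9] construct multiforms for the Landau–Lifshitz and Krichever–Novikov hierarchies.

In this paper we treat all compatible pairs of local operators. We assume neither constant coefficients nor invertibility, and we allow explicit dependence on $x$. There are three results.

1. Every Hamiltonian operator has potential variables, given by a formal series. In these variables every bi-Hamiltonian hierarchy has a pair of multiforms (Theorems 3 and 7). The construction of [7] is the case in which the series stops at its linear term.
2. If the potentials may depend on a parameter $s\in[0,1]$, no series is needed and all smooth solutions are covered. One then obtains a multiform for every $m\ge0$, carrying the symplectic structure $(\mathcal A^{-1}\mathcal B)^m\mathcal A^{-1}$ (Theorem 8). For constant $\mathcal A$, neither the series nor the parameter is needed (Corollary 9).
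3. There is a hierarchy for which no member of the pencil has potential variables of finite order (Proposition 10).

Two tools come from Poisson geometry. The Cauchy problems (9) are the analogues for differential operators of those used to build symplectic realisations of Poisson manifolds [10–13]; for a formal version see [14]. The density (13) is that of the Poisson sigma model [15, 16], whose phase space is the symplectic groupoid [17]. Khan and Zeng [18] extended that model to Poisson vertex algebras, and Turki [19] related it to a variational principle for Hamiltonian vector fields. What we add is the passage from these tools to multiforms of a Lenard hierarchy, the determination of their critical points, and the obstruction.

The rest of this section fixes notation. Section 2 constructs the potential variables and Section 3 the multiforms. Section 4 contains the examples, including the obstruction.

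### 1.1 Preliminary notions

Let $x$ range over an open interval $I$ and let $u=(u^1,\dots,u^n)$. We denote by $\mathbb A$ the algebra of smooth functions of $x$ and finitely many of $u,u_x,\dots$. These are defined on a fixed connected open subset of the jet space, in which all fields take their jets. The kernel of $\partial_x$ on $\mathbb A$ is $\mathbb R$.

We write $f\sim g$ if $f-g$ is a total $x$-derivative. The Fréchet derivative of $f$ is $\ell_f$, and the variational derivative of $h$ is $\delta h$. For an operator $\mathcal P$, we obtain $\mathcal P'_X$ by differentiating its coefficients in the direction $X$.

Below, $\alpha,\beta,\gamma,X$ are auxiliary differential indeterminates. If $G$ does not involve $X$, then $G\cdot X\sim0$ implies $G=0$.

### 1.2 Compatible operators and flat pairs

For a skew-adjoint matrix differential operator $\mathcal A$, define a skew bidifferential operator $C$ by
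$$C(\alpha,\beta)\cdot X\sim\alpha\cdot\mathcal A'_X\beta. \tag{1}$$
Then $\mathcal A$ is Hamiltonian exactly when
$$\sum_{\rm cyc}C(\alpha,\beta)\cdot\mathcal A\gamma\sim0. \tag{2}$$
We assume this from now on. The Schouten bracket of $\mathcal A$ with a skew-adjoint $\mathcal P$ has the density
$$S_{\mathcal P}(\alpha,\beta,\gamma)=\sum_{\rm cyc}\big(\alpha\cdot\mathcal P'_{\mathcal A\gamma}\beta+C(\alpha,\beta)\cdot\mathcal P\gamma\big). \tag{3}$$
Thus $S_{\mathcal A}\sim0$, and a Hamiltonian operator $\mathcal B$ is compatible with $\mathcal A$ exactly when $S_{\mathcal B}\sim0$ [20].

Fix such a $\mathcal B$ and densities $h_1,h_2,\dots$ whose gradients $\chi_j=\delta h_j$ satisfy $\mathcal A\chi_{j+1}=\mathcal B\chi_j$. The hierarchy is
$$u_{t_j}=Q_j:=\mathcal A\chi_j,\qquad j=1,\dots,N,\quad N\ge2. \tag{4}$$
By Magri's theorem [21], these flows commute and
$$\chi_j\cdot\mathcal A\chi_k\sim0,\qquad\chi_j\cdot\mathcal B\chi_k\sim0. \tag{5}$$

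**Lemma 1.** *The following identities hold.*

(a) $\mathcal AC(\alpha,\beta)=\mathcal A'_{\mathcal A\beta}\alpha-\mathcal A'_{\mathcal A\alpha}\beta$.

(b) $\sum_{\rm cyc}\big(C'_{\mathcal A\gamma}(\alpha,\beta)+C(C(\alpha,\beta),\gamma)\big)=0$.

(c) $\ell_{\chi_k}Q_j-\ell_{\chi_j}Q_k=C(\chi_j,\chi_k)$.

*Proof.* By (2), $\gamma\cdot\mathcal AC(\alpha,\beta)\sim C(\gamma,\alpha)\cdot\mathcal A\beta-C(\gamma,\beta)\cdot\mathcal A\alpha$. With (1), this gives (a).

For (b), differentiate (2) in the direction $X$. Symmetry of second derivatives gives $C'_X(\alpha,\beta)\cdot Y\sim C'_Y(\alpha,\beta)\cdot X$. Also $C(\alpha,\beta)\cdot\mathcal A'_X\gamma\sim C(C(\alpha,\beta),\gamma)\cdot X$. Hence the coefficient of $X$ is the left-hand side of (b).

Since $\ell_{\chi_j}$ is self-adjoint, the variational derivative of $\chi_j\cdot\mathcal A\chi_k$ is $\ell_{\chi_j}Q_k-\ell_{\chi_k}Q_j+C(\chi_j,\chi_k)$. It vanishes by (5), which proves (c). ∎

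Let $U$ and $\eta_a$ be $n$-component functions of $x$ and of parameters $y_a$, with one $\eta_a$ for each parameter. Put
$$E_a=\partial_aU-\mathcal A\eta_a,\qquad F_{ab}=\partial_a\eta_b-\partial_b\eta_a-C(\eta_a,\eta_b), \tag{6}$$
with all coefficients evaluated at $U$. We call $(U,\eta)$ *flat* if all $E_a$ and $F_{ab}$ vanish. Flatness is preserved when $U$ and the 1-form $\sum\eta_a\,dy_a$ are pulled back by a map of parameter spaces. By Lemma 1(c), every solution of (4) gives a flat pair $(u,\chi)$.

For any pair and any skew-adjoint $\mathcal P$, the product rule gives
$$\sum_{\rm cyc}\partial_c(\eta_a\cdot\mathcal P\eta_b)\sim\sum_{\rm cyc}\big((\partial_a\eta_b-\partial_b\eta_a)\cdot\mathcal P\eta_c+\eta_a\cdot\mathcal P'_{\partial_cU}\eta_b\big). \tag{7}$$
For a flat pair this becomes
$$\sum_{\rm cyc}\partial_c(\eta_a\cdot\mathcal P\eta_b)\sim S_{\mathcal P}(\eta_a,\eta_b,\eta_c). \tag{8}$$

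## 2 Duality without constant coefficients

### 2.1 Potential variables for an arbitrary operator

**Definition 2.** A *Hamiltonian potential* for $\mathcal A$ is a substitution $u=\Phi[\bar u]$, together with an invertible $n\times n$ differential operator $\Theta[\bar u]$, such that $(\Phi,\ \eta_a=\Theta\,\partial_a\bar u)$ is flat whenever $\bar u$ depends on parameters. For an operator $\mathcal P$, we put $\bar{\mathcal P}=\Theta^*\mathcal P[\Phi]\,\Theta$.

The equations $E_a=0$ say that $\ell_\Phi=\mathcal A\Theta$. By (8), the operators $\bar{\mathcal A}$ and $\bar{\mathcal B}$ are symplectic. If $\mathcal A$ is invertible, they are the pull-backs of $-\mathcal A^{-1}$ and $-\mathcal A^{-1}\mathcal B\mathcal A^{-1}$. If $\mathcal A$ is constant, then $C=0$, and $\Phi=\mathcal A\bar u$, $\Theta=1$ is the potential of [7].

In general we use formal series. Fix a smooth function $v(x)$. Let $\hat{\mathbb A}$ consist of the series $\sum_rf_r$ in which $f_r$ is a homogeneous polynomial of degree $r$ in $\bar u,\bar u_x,\dots$, with coefficients smooth in $x$. Operators are required to have finite order in each degree. Derivatives of $\bar u$ with respect to parameters are adjoined polynomially and do not count towards the degree. Elements of $\mathbb A$ are evaluated at $v+\cdots$ by Taylor expansion. The kernel of $\partial_x$ on $\hat{\mathbb A}$ is again $\mathbb R$.

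Consider the following Cauchy problems for a series $U(s)$ and an operator $\Psi(s)$, with coefficients evaluated at $U$:
$$\partial_sU=\mathcal A\bar u,\quad U(0)=v;\qquad\partial_s\Psi\xi=\xi+C(\bar u,\Psi\xi),\quad\Psi(0)=0. \tag{9}$$

**Theorem 3.** *Let $\mathcal A$ be any Hamiltonian operator and let $\mathcal P$ be skew-adjoint.*

(a) *The problems (9) have unique solutions, and $\Phi=U(1)$, $\Theta=\Psi(1)$ is a Hamiltonian potential.*

(b) *If $S_{\mathcal P}\sim0$, then $\bar{\mathcal P}=\ell_p-\ell_p^*$ with*
$$p=\int_0^1\Psi^*\,\mathcal P[U]\,\bar u\;ds. \tag{10}$$

(c) *If $\bar{\mathcal P}$ is symplectic for every $v$ on every subinterval, then $S_{\mathcal P}\sim0$.*

*Proof.* (a) The terms of degree $r$ on the right of (9) involve only terms of lower degree of the unknowns. So $U$ and $\Psi$ are determined recursively, and each homogeneous part is polynomial in $s$. Since $\Theta=1+\cdots$, a geometric series inverts $\Theta$.

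Treat $s$ as one more parameter, with $\eta_s=\bar u$ and $\eta_a=\Psi\partial_a\bar u$. Then (9) says $E_s=F_{sa}=0$. By Lemma 1(a),
$$\partial_sE_a=\mathcal A'_{\partial_aU}\bar u-\mathcal A'_{\mathcal A\bar u}\eta_a-\mathcal AC(\bar u,\eta_a)=\mathcal A'_{E_a}\bar u .$$
We have $E_a=0$ at $s=0$, and the right-hand side raises the degree. Induction on the degree gives $E_a=0$.

It follows, using Lemma 1(b), that
$$\sum_{\rm cyc}\partial_cF_{ab}=-\sum_{\rm cyc}\big(C'_{\mathcal A\eta_c}(\eta_a,\eta_b)+C(\partial_a\eta_b-\partial_b\eta_a,\eta_c)\big)=-\sum_{\rm cyc}C(F_{ab},\eta_c).$$
For $c=s$ this reads $\partial_sF_{ab}=C(\bar u,F_{ab})$. Since $F_{ab}=0$ at $s=0$, the same induction gives $F_{ab}=0$.

(b) Integrate (8), with $c=s$, over $[0,1]$. Writing $\bar u_a=\partial_a\bar u$, we have $\int_0^1\eta_a\cdot\mathcal P\bar u\,ds\sim p\cdot\bar u_a$. Therefore
$$\bar u_a\cdot\bar{\mathcal P}\bar u_b\sim\partial_b(p\cdot\bar u_a)-\partial_a(p\cdot\bar u_b)\sim\bar u_a\cdot(\ell_p-\ell_p^*)\bar u_b .$$

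(c) If $\bar{\mathcal P}$ is symplectic, the left-hand side of (8) at $s=1$ is a total derivative. The part of degree zero gives $S_{\mathcal P}(\bar u_a,\bar u_b,\bar u_c)\sim0$, with coefficients evaluated at $v$. Write $S_{\mathcal P}\sim G(\alpha,\beta)\cdot\gamma$. Then $G$ vanishes along every $v$, so $G=0$. ∎

Thus a Hamiltonian operator $\mathcal B$ is compatible with $\mathcal A$ exactly when $\bar{\mathcal B}$ is symplectic for all $v$.

### 2.2 The lifted Lenard scheme

Given a Hamiltonian potential, formal or of finite order, consider the system
$$\bar u_{t_j}=\bar Q_j:=\Theta^{-1}\chi_j[\Phi]. \tag{11}$$

**Proposition 4.** *The flows (11) commute, and $\Phi$ maps them to the flows (4). Moreover,*
$$\bar{\mathcal A}\bar Q_j=-\delta(h_j[\Phi]),\qquad\bar{\mathcal B}\bar Q_j=-\delta(h_{j+1}[\Phi]).$$

*Proof.* We have $\ell_\Phi\bar Q_j=\mathcal A\chi_j=Q_j$ and $\delta(h[\Phi])=\ell_\Phi^*\delta h=-\Theta^*\mathcal A\,\delta h$. This proves everything except commutativity.

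The equation $F_{ab}=0$ says $\Theta'_XY-\Theta'_YX=C(\Theta X,\Theta Y)$. If $D_j$ is the derivation defined by the $j$-th flow, then
$$\Theta(D_j\bar Q_k-D_k\bar Q_j)=D_j\chi_k-D_k\chi_j-C(\chi_j,\chi_k).$$
This vanishes by Lemma 1(c). ∎

With the formal potential, we take as fields the elements $\bar u\in C^\infty(I)^n[[t_1,\dots,t_N]]$ that vanish at $t=0$. Every series in $\hat{\mathbb A}$ can be evaluated on such a field. By commutativity, (11) has exactly one solution of this kind, and $\Phi[\bar u]$ is the formal solution of (4) with initial value $v$. Every formal solution of (4) is therefore obtained, even when $\mathcal A$ is degenerate.

## 3 Lagrangian multiforms

Put $t_0=x$, and let $t=(t_1,\dots,t_N)$ range over a ball $T$ centred at $0$. For a 2-form $\mathcal L=\sum_{i<j}L_{ij}\,dt_i\wedge dt_j$ that depends locally on the fields, let $P_{ijk}$ be the coefficients of $d\mathcal L$. In particular,
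$$P_{0jk}=\partial_kL_{0j}-\partial_jL_{0k}+\partial_xL_{jk}.$$

**Definition 5.** A field is *critical* if the first variation of $d\mathcal L$ vanishes there for every variation. It satisfies the *multiform principle* if, in addition, $d\mathcal L=0$ on it.

For smooth fields, criticality is equivalent to stationarity of $\int_\Gamma\mathcal L$ for all compact oriented surfaces $\Gamma$ and all variations vanishing near $\partial\Gamma$ (compare [7, Theorem 9]). One direction is Stokes' theorem for small spheres. For the other, use a partition of unity to support the variation in a ball that misses $\partial\Gamma$. A closed 2-form with compact support in a ball of dimension at least 3 has a primitive with compact support in that ball, so its integral over $\Gamma$ is zero. This argument uses only locality in $(x,t)$.

**Lemma 6.** *Let $W$ be a form that depends locally on the fields and is closed for all fields. Suppose that, at some field, every coefficient of $W$ that multiplies $dx$ has vanishing first variation. Then so does every other coefficient.*

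*Proof.* The identity $dW=0$ expresses the $x$-derivative of any other coefficient through derivatives of those that multiply $dx$. Its first variation is therefore independent of $x$. Multiply the variation by a compactly supported function of $x$ that equals $1$ near $x_0$. The value at $x_0$ does not change, and the value outside the support is zero. ∎

We call $\mathcal P=\sum_\sigma a_\sigma\partial_x^\sigma$ *full* along $u$ if, on a dense set of points, the matrices $a_\sigma^\top$ have no common non-zero null vector. For formal fields the condition is imposed along $v$. An invertible leading coefficient is sufficient but not necessary.

### 3.1 A pair of 2-forms

**Theorem 7.** *Take the potential of Theorem 3, or any potential of finite order on a connected domain on which $\bar{\mathcal A}=\ell_p-\ell_p^*$ and $\bar{\mathcal B}=\ell_q-\ell_q^*$. There are 2-forms $\mathcal L$ and $\mathcal M$ with*
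$$L_{0j}=p\cdot\bar u_{t_j}-h_j[\Phi],\qquad M_{0j}=q\cdot\bar u_{t_j}-h_{j+1}[\Phi]$$
*and the following properties.*

(a) *Every solution of (11) satisfies the multiform principle for both forms.*

(b) *If $\bar u$ is critical for $\mathcal L$, then $u=\Phi[\bar u]$ solves (4).*

(c) *If $\bar u$ is critical for $\mathcal L$ and $\mathcal A$ is full, or critical for $\mathcal M$ and $\mathcal B$ is full, then $\bar u$ solves (11).*

*Proof.* We treat both forms together. Let $(\mathcal P,g_j)$ be $(\mathcal A,h_j)$ or $(\mathcal B,h_{j+1})$, so that $\mathcal A\,\delta g_j=\mathcal P\chi_j$. Put $\eta_j=\Theta\bar u_{t_j}$ and $\epsilon_j=\eta_j-\chi_j$. Then (11) reads $\epsilon_j=0$.

We have $\partial_kg_j\sim\delta g_j\cdot\mathcal A\eta_k\sim-\eta_k\cdot\mathcal P\chi_j$. Hence
$$\partial_kL_{0j}-\partial_jL_{0k}\sim\eta_j\cdot\mathcal P\eta_k+\eta_k\cdot\mathcal P\chi_j-\eta_j\cdot\mathcal P\chi_k\sim\epsilon_j\cdot\mathcal P\epsilon_k-\chi_j\cdot\mathcal P\chi_k .$$
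The last term is a total derivative by (5). As in [7], we can therefore choose $L_{jk}$ so that
$$P_{0jk}=\tfrac12(\epsilon_j\cdot\mathcal P\epsilon_k-\epsilon_k\cdot\mathcal P\epsilon_j). \tag{12}$$

(a) The expression (12) has a double zero on solutions of (11). These solutions are critical by Lemma 6.

Since the flows commute, replacing time derivatives by their values from (11) is a homomorphism that commutes with total derivatives. It sends $P_{0jk}$ to zero. By $d^2=0$, it sends $P_{ijk}$, for $i,j,k\geq1$, into the kernel of $\partial_x$, that is, to a constant $\kappa_{ijk}$. Subtracting the field-independent form $\sum_{i<j<k}\kappa_{ijk}t_i\,dt_j\wedge dt_k$ gives closure.

(b), (c) At a critical field, the terms in the first variation of (12) that contain the $t_k$-derivative of the variation vanish separately. Since $\Theta$ is invertible, this gives
$$\epsilon_j\cdot\mathcal P\zeta=\zeta\cdot\mathcal P\epsilon_j\quad\text{for all }\zeta.$$
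Hence $a_\sigma^\top\epsilon_j=0$ for $\sigma\ge1$, and $a_0^\top\epsilon_j=\mathcal P\epsilon_j$. Skew-adjointness then gives $\mathcal P\epsilon_j=-\mathcal P^*\epsilon_j=-a_0^\top\epsilon_j$. So $\mathcal P\epsilon_j=0$ and $a_\sigma^\top\epsilon_j=0$ for all $\sigma$.

For $\mathcal P=\mathcal A$ we obtain $u_{t_j}-Q_j=\mathcal A\epsilon_j=0$, which is (b). If $\mathcal P$ is full, then $\epsilon_j=0$ by continuity. In the formal case, apply this argument to the terms of lowest order in $t$. ∎

Some condition is needed in (c), since for $\mathcal B=0$ every field is critical for $\mathcal M$.

### 3.2 An infinite sequence of 2-forms

We now keep $s$ as a variable and let the variational principle impose flatness. All fields in this subsection are smooth.

Fix $m\ge0$ and let $R=\mathbb R[\lambda]/(\lambda^{m+1})$. We write $f=\sum\lambda^if^{(i)}$ and $[f]_m=f^{(m)}$. The pairing $(f,g)\mapsto[fg]_m$ on $R$ is non-degenerate. Put
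$$\mathcal A_\lambda=\mathcal A-\lambda\mathcal B,\qquad h_j^\lambda=\sum_{i=0}^m\lambda^ih_{j+i},\qquad\chi_j^\lambda=\delta h_j^\lambda .$$
The operator $\mathcal A_\lambda$ is Hamiltonian. The Lenard relations give $\mathcal A_\lambda\chi_j^\lambda=Q_j$, and (5) gives $\chi^\lambda_j\cdot Q_k\sim0$. So Lemma 1 and identity (7) hold over $R$ for $\mathcal A_\lambda$ and $\chi_j^\lambda$. In this subsection, $C$, $E$, $F$ and flatness refer to $\mathcal A_\lambda$.

The fields are $R^n$-valued functions $U,\eta_s,\eta_1,\dots,\eta_N$ on $[0,1]\times I\times T$, subject to
$$\eta_j|_{s=0}=0\quad(j=1,\dots,N),\qquad u:=U|_{s=1}\ \text{ is independent of }\lambda.$$
Differential functions are evaluated at $U$ by Taylor expansion in $\lambda$. Indices $a,b,c$ run over $s,1,\dots,N$, in that order, and $y=(s,t)$.

**The bulk term.** Define
$$\Lambda_{ab}=\eta_a\cdot\partial_bU-\eta_b\cdot\partial_aU-\tfrac12(\eta_a\cdot\mathcal A_\lambda\eta_b-\eta_b\cdot\mathcal A_\lambda\eta_a). \tag{13}$$
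By (7) and (1),
$$\sum_{\rm cyc}\partial_c\Lambda_{ab}\sim\sum_{\rm cyc}\big((\partial_a\eta_b-\partial_b\eta_a)\cdot E_c-C(\eta_a,\eta_b)\cdot\partial_cU\big)=\sum_{\rm cyc}\big(F_{ab}\cdot E_c-C(\eta_a,\eta_b)\cdot\mathcal A_\lambda\eta_c\big).$$
The Jacobi identity (2) for the pencil removes the last term. Hence there are local expressions $\Lambda_{abc}$ such that
$$\sum_{\rm cyc}\partial_c\Lambda_{ab}-\partial_x\Lambda_{abc}=Z_{abc}:=\sum_{\rm cyc}F_{ab}\cdot E_c. \tag{14}$$
They involve only the indices $a,b,c$. Since $\partial_x$ preserves the degree in $\eta$, we can choose them so that every term contains some $\eta$ or a derivative of it. Put
$$\Lambda=\sum_{a<b}\Lambda_{ab}\,dx\wedge dy_a\wedge dy_b+\sum_{a<b<c}\Lambda_{abc}\,dy_a\wedge dy_b\wedge dy_c .$$
The coefficients of $d\Lambda$ that multiply $dx$ are the $-Z_{abc}$. The pull-back of $\Lambda$ to $s=0$ vanishes.

**The boundary term.** At $s=1$, put $\epsilon_j=\eta_j-\chi_j^\lambda[u]$ and $e_j=u_{t_j}-Q_j$. Then
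$$\Lambda_{jk}-\partial_kh_j^\lambda+\partial_jh_k^\lambda\sim\epsilon_j\cdot u_{t_k}-\epsilon_k\cdot u_{t_j}-\eta_j\cdot\mathcal A_\lambda\eta_k\sim\Omega_{jk}-\chi_j^\lambda\cdot Q_k\sim\Omega_{jk},$$
where
$$\Omega_{jk}=\epsilon_j\cdot e_k-\epsilon_k\cdot e_j-\tfrac12(\epsilon_j\cdot\mathcal A_\lambda\epsilon_k-\epsilon_k\cdot\mathcal A_\lambda\epsilon_j).$$
So there is a 2-form $\mathcal H=\sum h_j^\lambda\,dx\wedge dt_j+\sum_{j<k}H_{jk}\,dt_j\wedge dt_k$, local in the boundary values, such that the coefficient of $dx\wedge dt_j\wedge dt_k$ in $\Lambda|_{s=1}-d\mathcal H$ is $\Omega_{jk}$.

**The 2-form.** Write $K\omega=\int_0^1\iota_{\partial_s}\omega\,ds$ and define
$$\mathcal L^{(m)}=[K\Lambda-\mathcal H]_m .$$
This form has finite order in $x$ and $t$, and
$$L^{(m)}_{0j}\sim\int_0^1\big[\eta_j\cdot(\partial_sU-\mathcal A_\lambda\eta_s)-\eta_s\cdot\partial_jU\big]_m\,ds-h_{j+m}[u]. \tag{15}$$
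The homotopy formula $dK\Lambda+Kd\Lambda=\Lambda|_{s=1}$ gives
$$d\mathcal L^{(m)}=[\Lambda|_{s=1}-d\mathcal H-Kd\Lambda]_m,\qquad P_{0jk}=\Big[\Omega_{jk}-\int_0^1Z_{sjk}\,ds\Big]_m . \tag{16}$$

**Theorem 8.** *Let $\mathcal A,\mathcal B$ be any compatible pair and let $m\ge0$. After a field-independent 2-form is added to $\mathcal L^{(m)}$, the following hold.*

(a) *Every flat field with $\eta_j|_{s=1}=\chi_j^\lambda[u]$ satisfies the multiform principle, and its boundary value $u$ solves (4).*

(b) *Every critical field is of this kind, provided that $m=0$ or $\mathcal B$ is full along $u$.*

(c) *Every smooth solution of (4) on $I\times T$ is the boundary value of such a field.*

*Proof.* (a) At $s=1$, the equation $E_j=0$ reads $e_j=\mathcal A_\lambda\epsilon_j$. So $e_j=0$, and $P_{0jk}$ has a double zero by (16). Lemma 6 gives criticality.

For closure, we first show that $d\Lambda=0$ on every flat pair. By (14) and Lemma 6, the first variation of $d\Lambda$ vanishes at flat pairs. Fix $y^0$ and pull the given pair back by $y\mapsto y^0+\tau(y-y^0)$, for $0\le\tau\le1$. This is a family of flat pairs, so $d\Lambda$ is independent of $\tau$. At $\tau=0$ we have $\eta=0$ and hence $\Lambda=0$, which proves the claim.

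It remains to consider $B=\Lambda|_{s=1}-d\mathcal H$. Substitute $\eta_j=\chi_j^\lambda$ and replace time derivatives by means of the commuting flows (4). This kills $\Omega_{jk}$ and $Z_{ijk}$, which are, up to sign, the coefficients of $B$ and $dB$ that multiply $dx$. The other coefficients of $B$ therefore become elements of $\mathbb A\otimes R$ killed by $\partial_x$. They are constants independent of the solution, and we remove them as in the proof of Theorem 7.

(b) First take variations supported in $0<s<1$. Only
$$Z_{sjk}=F_{sj}\cdot E_k+F_{jk}\cdot E_s+F_{ks}\cdot E_j$$
then contributes to the variation of (16). A variation with a factor $t_i-t_i^0$, evaluated at $t^0$, isolates the terms containing its $t_i$-derivative. The coefficients of $\partial_j\eta_k$, $\partial_j\eta_s$ and $\partial_kU$ in $Z_{sjk}$ are $E_s$, $-E_k$ and $F_{sj}$. By non-degeneracy of the pairing on $R$, they all vanish.

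Next vary $U$ by a function $\varphi(s)$ with compact support in $(0,1)$. At each $(x,t)$ we obtain
$$\int_0^1\big[F_{jk}\cdot\big(\partial_s\varphi-(\mathcal A_\lambda)'_\varphi\,\eta_s\big)\big]_m\,ds=0 .$$
Thus $F_{jk}$ satisfies a homogeneous linear ordinary differential equation in $s$. It vanishes at $s=0$ by the boundary condition, so $F_{jk}=0$. The field is flat.

The integral in (16) now has zero first variation, so $[\Omega_{jk}]_m$ must have zero first variation too. The coefficient of $u_{t_k}$ gives $\epsilon_j^{(m)}=0$. For $m=0$ this completes the proof.

For $m\ge1$, vary the boundary value of $\eta_k$ by $\zeta$ and use $e_j=\mathcal A_\lambda\epsilon_j$. This gives the identity
$$\epsilon_j\cdot\mathcal A_\lambda\zeta+\zeta\cdot e_j=0\quad\text{in }R,\ \text{for all }\zeta.$$
Write $\mathcal A_\lambda=\sum(a_\sigma-\lambda b_\sigma)\partial_x^\sigma$. Then $(a_\sigma-\lambda b_\sigma)^\top\epsilon_j$ is zero for $\sigma\ge1$ and equals $-e_j$ for $\sigma=0$. In both cases it is independent of $\lambda$, so
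$$b_\sigma^\top\epsilon_j^{(i-1)}=a_\sigma^\top\epsilon_j^{(i)}\qquad(1\le i\le m,\ \sigma\ge0).$$
Since $\mathcal B$ is full, descending induction from $\epsilon_j^{(m)}=0$ gives $\epsilon_j=0$.

(c) Pull the flat pair $(u,\chi^\lambda)$ back by $(s,t)\mapsto st$:
$$U=u(x,st),\qquad\eta_s=\sum_jt_j\,\chi_j^\lambda[U],\qquad\eta_j=s\,\chi_j^\lambda[U].$$
This field is flat and has the required boundary values. ∎

**The symplectic structure of $\mathcal L^{(m)}$.** The kinetic part of (15) is $\theta_j=-\int_0^1[\Lambda_{sj}]_m\,ds$. On any flat field, (14) gives
$$\partial_k\theta_j-\partial_j\theta_k\sim[\eta_j\cdot\mathcal A_\lambda\eta_k]_m\big|_{s=1}=\eta_j^{(m)}\cdot u_{t_k}. \tag{17}$$
At $s=1$, flatness also gives $\mathcal A\eta_j^{(0)}=u_{t_j}$ and $\mathcal A\eta_j^{(i)}=\mathcal B\eta_j^{(i-1)}$. So if $\mathcal A$ is invertible, (17) is the 2-form of the operator $(\mathcal A^{-1}\mathcal B)^m\mathcal A^{-1}$. These are the symplectic structures of [7, Theorem 4]. For $m\ge2$ they are in general non-local in the variables used there.

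Theorem 7 arises by eliminating $s$. Take $\eta_s=\bar u$, $U$ and $\eta_j=\Psi\bar u_{t_j}$ from (9), all independent of $\lambda$. Then (15) reduces to $L_{0j}$ for $m=0$ and to $M_{0j}$ for $m=1$, up to total derivatives. When $\mathcal A$ is constant, $s$ can be eliminated for every $m$ without any series.

**Corollary 9.** *Let $\mathcal A$ be constant and full, and let $\mathcal B$ and the $h_j$ be defined on the whole jet space. For every $m$, the operator $\mathcal A_\lambda$ has a potential $(\Phi,\Theta)$ of finite order over $R$. There is a 2-form of finite order in the $(m+1)n$ real fields $\bar u^{(0)},\dots,\bar u^{(m)}$ whose multiform principle is equivalent to*
$$\bar u_{t_j}=\Theta^{-1}\chi_j^\lambda[\Phi].$$
*The $\lambda^0$ part of this system is $\bar u^{(0)}_{t_j}=\chi_j[\mathcal A\bar u^{(0)}]$. On fields with $\Phi$ independent of $\lambda$, the symplectic form is (17).*

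*Proof.* Apply (9) to $\mathcal A_\lambda$ with $v=0$ and $R^n$-valued $\bar u$. The unknowns enter the right-hand sides only with a factor $\lambda$. So $m+1$ integrations in $s$ solve both problems, and $\Theta=1+O(\lambda)$. The proofs of Theorem 3(a),(b) apply with the power of $\lambda$ in place of the degree.

Now take the coefficient of $\lambda^m$ in the form $\mathcal L$ of Theorem 7, constructed over $R$. Its first variation vanishes exactly when that of the $R$-valued form does, because the pairing on $R$ is non-degenerate. Fullness of $\mathcal A$ gives $\epsilon_j=0$ by ascending induction on the power of $\lambda$. The symplectic form is $[\eta_j\cdot\mathcal A_\lambda\eta_k]_m$ by Theorem 3(b). ∎

## 4 Examples

### 4.1 The KdV hierarchy

Take $\mathcal A=\partial_x$ and $\mathcal B=\partial_x^3+2u\partial_x+u_x$. Writing $\bar u=\bar u^{(0)}$, the potential of Corollary 9 begins
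$$\Phi=\bar u_x+\lambda\Big(\partial_x\big(\bar u^{(1)}-\bar u_{xx}-\tfrac12\bar u\bar u_x\big)-\tfrac12\bar u_x^2\Big)+\cdots .$$
The condition $\Phi^{(1)}=0$ introduces a potential for the conserved density $\frac12u^2$. This agrees with the observation in [1] that higher Lagrangians become local when further potentials are added.

### 4.2 A pencil with no constant member

Take $\mathcal A=2u\partial_x+u_x$ and $\mathcal B=u^2\partial_x+uu_x$. Every member of this pencil vanishes at $u\equiv0$. Hence no invertible change of variables near that jet makes a non-zero member constant. A Lenard chain is
$$\chi_j=c_ju^j,\qquad c_1=1,\qquad c_{j+1}=\frac{j+1}{2j+3}\,c_j .$$

Here $C(\alpha,\beta)=\alpha\beta_x-\alpha_x\beta$. For any smooth function $v$, which may change sign, direct substitution in (6) shows that
$$u=v(\phi)\phi_x^2,\qquad\Theta=\phi_x^{-1}$$
is a potential of finite order on $\phi_x>0$. One finds $p=v(\phi)\phi_x$ and $q=\frac16v(\phi)^2\phi_x^3$.

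With $\eta_j=\phi_{t_j}/\phi_x$, the two forms of Theorem 7 have the coefficients
$$L_{0j}=u\eta_j-\frac{c_j}{j+1}u^{j+1},\qquad M_{0j}=\frac16u^2\eta_j-\frac{c_{j+1}}{j+2}u^{j+2},$$
$$L_{jk}=c_ju^{j+1}\eta_k-c_ku^{k+1}\eta_j+\frac{k-j}{j+k+1}c_jc_ku^{j+k+1},$$
$$M_{jk}=\frac{2j+1}{4j+6}c_ju^{j+2}\eta_k-\frac{2k+1}{4k+6}c_ku^{k+2}\eta_j+\frac{k-j}{2(j+k+2)}c_jc_ku^{j+k+2}.$$
If the zeros of $v$ are isolated, both operators are full. Each multiform principle is then equivalent to $\phi_{t_j}=c_jv(\phi)^j\phi_x^{2j+1}$, also across the zeros of $u$.

### 4.3 A hierarchy with no potential of finite order

Put $w=u+\frac12u_x^2$ and $\rho=1+u_{xx}$, and work where $\rho>0$. Then $w_x=\rho u_x$. For any function $g$, the expression $\psi=g(w)\rho$ has the self-adjoint Fréchet derivative $\partial_x\,g\,\partial_x+g'\rho$.

Where $\psi\ne0$, the operator $\mathcal P=\psi^{-1}\partial_x\psi^{-1}$ is Hamiltonian. This is known [22], and the check is short. Put $(\alpha,\beta,\gamma)=\psi\,(a,b,c)$ and $\psi^{-1}\ell_\psi\psi^{-1}=\partial_x\,\mu\,\partial_x+\nu$. Then
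$$\alpha\,\mathcal P'_{\mathcal P\gamma}\beta\sim\mu(ab_{xx}-ba_{xx})c_{xx}-\nu(ab_x-ba_x)c_x ,$$
and the cyclic sum of each term vanishes.

For $f=f(w)$, define
$$\mathcal P_f=\rho^{-1}\big(f\partial_x+\tfrac12f_x\big)\rho^{-1}.$$
Where $f\ne0$, we have $\mathcal P_f=\pm\psi^{-1}\partial_x\psi^{-1}$ with $\psi=|f|^{-1/2}\rho$. Since $\mathcal P_f$ is linear in $f$, the operators $\mathcal A=\mathcal P_1$ and $\mathcal B=\mathcal P_{2w}$ are compatible, by continuity also at the zeros of $f$.

We have $\mathcal P_f(g\rho)=(fg'+\frac12f'g)u_x$. This gives the Lenard chain and hierarchy
$$\chi_j=\frac{(2j+1)!!}{(j+1)!}\,w^{j+1}\rho,\qquad u_{t_j}=\frac{(2j+1)!!}{j!}\Big(u+\tfrac12u_x^2\Big)^ju_x .$$
The $\chi_j$ are variational derivatives, because they are polynomials with self-adjoint Fréchet derivatives.

**Proposition 10.** *Let $\mathcal P$ be a non-zero member of this pencil. Let $u=\Phi[\bar u]$ be a substitution of finite order in any number of fields, defined on an open set of jets and not independent of $\bar u$. Then $\ell_\Phi\ne\mathcal P\Theta$ for every differential operator $\Theta$, and $\ell_\Phi^*\mathcal P^{-1}\ell_\Phi$ is not a differential operator.*

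*Proof.* Write $\mathcal P=\mathcal P_f$ with $f$ affine, and let $r$ be the order of $\Phi$. Restrict to an open set on which $\Phi_r:=\partial\Phi/\partial\bar u^i_{rx}\ne0$ for some $i$. There $w[\Phi]$ is a non-constant quadratic in $\bar u^i_{(r+1)x}$, so we may also assume $f\ne0$.

The function $\psi=|f|^{-1/2}(1+\partial_x^2\Phi)$ has order $r+2$. In the $i$-th component of the vector $z=\ell_\Phi^*\psi$, only the term $(-\partial_x)^r(\Phi_r\psi)$ has order $2r+2$. Therefore
$$\frac{\partial z_i}{\partial\bar u^i_{(2r+2)x}}=(-1)^r|f|^{-1/2}\Phi_r^2\ne0,$$
and so $z\ne0$.

On the other hand, $\mathcal P\psi=0$, so $\ell_\Phi=\mathcal P\Theta$ would give $z=-\Theta^*\mathcal P\psi=0$. Finally, $\mathcal P^{-1}=\pm\psi\partial_x^{-1}\psi$, so the non-local part of $\ell_\Phi^*\mathcal P^{-1}\ell_\Phi$ is $\pm z\,\partial_x^{-1}z^\top\ne0$. ∎

Both operators are full, so Theorems 7 and 8 apply to this hierarchy without restriction. The proposition concerns substitutions that keep $x$ fixed and leave $\bar u$ unconstrained, as in [7]. It does not exclude other devices. Indeed, the contact transformation to the variables $(x+u_x,w)$ takes this example to the dispersionless KdV hierarchy.

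## 5 Conclusions

The constant operator in the construction of [7] is not needed. Every local bi-Hamiltonian hierarchy has an infinite sequence of Lagrangian multiforms, matching the symplectic structures of its Lenard scheme. The first always recovers the hierarchy, and the others do so whenever the second operator is full. For a general pair, the potentials either depend on one extra parameter or enter through a formal series, whose convergence we do not claim. Proposition 10 shows that a differential substitution of finite order cannot do the same job in general.

We have not treated non-local Hamiltonian operators, such as the second operator of the constant astigmatism equation. It would also be useful to have a criterion for the existence of a Hamiltonian potential of finite order.
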